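\documentclass[oneside,12pt]{amsart}
\usepackage[a4paper,scale={.7,.8}]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\D}{\mathbf{D}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[Size-biased shifts of CEI processes]{Size-biased shifts of processes
with cyclically exchangeable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of Chaumont and Uribe Bravo asserts that a certain random shift
conditions the minimum of a process with cyclically exchangeable increments to
lie in a given interval. As stated, the theorem is false, even for the Brownian
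bridge. All of its conclusions hold once the law of the process is biased by
the total length of the set of admissible shifts, and we prove this with a
one-line computation.

The same computation settles the original statement. Its uniformity and
independence assertions are always true. Each of its two identities in law
holds if and only if that length is constant on the event where it is positive.
\end{abstract}
\maketitle

\section{Motivation: conditioning a path by moving its origin}
\label{motivation}

Reading the increments of a path cyclically from a well chosen time is a
classical way of imposing a constraint on its minimum. It underlies the ballot
theorem (see \cite{CM18} for a short proof in continuous time) and the
following description of the Brownian excursion.

For a c\`adl\`ag $f:[0,1]\to\mathbb R$ with $f(0)=0$, put
$\underline f=\inf_{[0,1]}f$. Extend $f$ to $\mathbb R$ by the rule
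$f(t+1)=f(t)+f(1)$ and define its shifts
\[
\theta_uf(t)=f(u+t)-f(u),\qquad t\in[0,1],\ u\in\mathbb R .
\]

\begin{theorem}[\cite{DIM77} and \cite{Ver79}]
\label{DIMV}
Let $b$ be a Brownian bridge from $0$ to $0$ on $[0,1]$, let $\rho$ be the a.s.\
unique time of its minimum, and let $\mathbf e$ be a normalized Brownian
excursion. As $\varepsilon\downarrow0$, the law of $b$ given
$\underline b>-\varepsilon$ tends weakly to that of $\mathbf e$. Moreover,
$\theta_\rho b$ is distributed as $\mathbf e$.
\end{theorem}

Chaumont and Uribe Bravo \cite{CUB15} proposed to explain this result by an
exact construction at each fixed $\varepsilon$, for any process whose law is
invariant under the shifts. Let $X$ be such a process and let
$I\subset(-\infty,0]$ be an interval with $\p(\underline X\in I)>0$. Let $Y$ be
distributed as $X$ given $\underline X\in I$, and let $U$ be uniform on $[0,1]$
and independent of $(X,Y)$. Set
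\begin{equation}
\label{defs}
A_t=\int_0^t\one_{\{\underline X\circ\theta_s\in I\}}\,ds,\qquad
a=A_1,\qquad
\nu=\inf\{t\ge0:A_t=Ua\}.
\end{equation}
The main result of \cite{CUB15} is Theorem 2 there; statements and numbers
always refer to the arXiv version. For non-trivial $X$ with $X_0=0$ and
$X_1\geq0$, it makes three assertions.
\begin{description}
\item[S1] Given $a>0$, the time $\nu$ is uniform on $[0,1]$ and independent of
$\theta_\nu X$.
\item[S2] Given $a>0$, the process $\theta_\nu X$ has the law of $Y$.
\item[S3] The process $\theta_UY$ has the law of $X$ given $a>0$.
\end{description}
No proof of this statement, simple or otherwise, can exist.

\begin{proposition}
\label{sawtooth}
Assertions \textup{\textbf{S2}} and \textup{\textbf{S3}} are false in general.
\end{proposition}

\begin{proof}
Let $S$ be uniform on $\{1,2\}$, let $T$ be an independent uniform variable on
$(0,1]$, and take
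\[
X_t=S\,(\one_{\{T\leq t\}}-t),\qquad I=[-1,0].
\]
The shift $\theta_u$ replaces $T$ by $T-u$ modulo $1$ and leaves $S$ unchanged,
so it preserves the law of $X$. Since $\underline X=-ST$, we have
$\p(\underline X\in I\mid S)=1/S$ and $a=1/S>0$. The only jump of $X$ has size
$1$ with probability $1/2$, while that of $Y$ has size $1$ with probability
$\frac{1/2}{1/2+1/4}=\frac23$. No shift changes the size of the jump.
\end{proof}

The example shows what is missing: conditioning favours the paths for which $a$
is large, whereas shifting cannot alter $a$. In Section \ref{main} we supply
this weight and prove the theorem, with no additional hypothesis on $X$ or $I$.
Section \ref{vervaat} discusses the limit $\varepsilon\downarrow0$, and Section
\ref{bridge} shows that the weight is needed for the Brownian bridge too.

The weight is familiar from Palm theory, and we claim no novelty for the
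principle. Formula \eqref{key} below is an instance, on the circle, of the
refined Campbell formula (cf.\ \cite{Mec67}, \cite{LT11}). The difference
between moving the origin with and without a change of measure is treated in
\cite[Ch.~8]{Tho00}, and the fact that invariant events are the obstruction to
shifting one law into another is the subject of \cite{Tho96}. Our proof uses
none of these results. We know of no other proof of the theorem of
\cite{CUB15}, and of no earlier correction to it.

\section{Conditioning the minimum by a size-biased shift}
\label{main}

Let $\D$ be the space of c\`adl\`ag functions on $[0,1]$ vanishing at $0$, with
the $\sigma$-field generated by the coordinates. Right-continuity makes
$(u,f)\mapsto\theta_uf$ measurable, and the definition of the shifts gives
$\theta_u\theta_v=\theta_{u+v}$ and $\theta_1=\mathrm{Id}$.

\begin{definition}[CEI process]
A random element $X$ of $\D$ has \textbf{cyclically exchangeable increments} if
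$\theta_uX$ is distributed as $X$ for each $u\in[0,1]$.
\end{definition}

Write $B=\{f\in\D:\underline f\in I\}$ and $p=\p(X\in B)$, and keep the notation
$Y,U,A,a,\nu$ of Section \ref{motivation}. As a functional of the path, $a$ is
the integral of the periodic function $s\mapsto\one_B(\theta_sX)$ over one
period. Hence
\begin{equation}
\label{invariance}
a\circ\theta_u=a\quad\text{for every }u .
\end{equation}
For a CEI process, Fubini's theorem gives $\e(a)=p$. When $p>0$ we can therefore
define a probability measure by
\[
d\q=\frac ap\,d\p .
\]

\begin{theorem}
\label{mainTheorem}
Let $X$ be a CEI process with $p>0$.
\begin{enumerate}
\item[(i)] Under $\q$, the time $\nu$ is uniform on $[0,1]$ and independent of
$\theta_\nu X$, and $\theta_\nu X$ has the law of $Y$. Conversely, $\theta_UY$
has the law of $X$ under $\q$.
\item[(ii)] Assertion \textup{\textbf{S1}} holds, and for every measurable
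$F\geq0$,
\[
\e\big(F(\theta_\nu X)\mid a>0\big)
=\frac{\e\big(F(X)/a\,;\,X\in B,\ a>0\big)}{\p(a>0)} .
\]
\item[(iii)] Each of \textup{\textbf{S2}} and \textup{\textbf{S3}} holds if and
only if $a$ is a.s.\ constant on $\{a>0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $V$ is one more independent uniform variable on $[0,1]$, the law of $(X,U)$
given $a>V$ is its law under $\q$. So (i) says that \textbf{S1}, \textbf{S2} and
\textbf{S3} are true word for word when the event $\{a>0\}$ is replaced by
$\{a>V\}$. Neither non-triviality nor $X_1\geq0$ is required, and the proof
applies to any measurable $B\subset\D$, with
$A_t=\int_0^t\one_B(\theta_sX)\,ds$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
Since $A$ is continuous and non-decreasing, $\nu\leq t$ if and only if
$Ua\leq A_t$. Thus, given $X$ and on $\{a>0\}$, the time $\nu$ has density
$\one_B(\theta_tX)/a$; on $\{a=0\}$, the numerator vanishes for almost every
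$t$. By this and the CEI property, for measurable $F,g\geq0$,
\begin{equation}
\label{key}
\e\big(a\,F(\theta_\nu X)\,g(\nu)\big)
=\int_0^1\e\big((F\one_B)(\theta_tX)\big)\,g(t)\,dt
=\e\big((F\one_B)(X)\big)\int_0^1g(t)\,dt .
\end{equation}

(i) After division by $p$, \eqref{key} says that $(\theta_\nu X,\nu)$ has under
$\q$ the law of $(Y,U)$. Then so does $(\theta_\nu X,1-\nu)$, and the converse
follows from $X=\theta_{1-\nu}(\theta_\nu X)$.

(ii) Apply \eqref{key} to the functional $F\one_{\{a>0\}}/a$. By
\eqref{invariance}, the left-hand side becomes
$\e(F(\theta_\nu X)g(\nu);\,a>0)$. Now divide by $\p(a>0)$.

(iii) If $a$ is constant on $\{a>0\}$, then $\q=\p(\,\cdot\mid a>0)$ and (i)
gives \textbf{S2} and \textbf{S3}. Conversely, by \eqref{invariance}, either of
these assertions implies that $a(Y)$ has mean $\e(a\mid a>0)$. By (i) and
\eqref{invariance}, this mean is
$\e(a^2)/\e(a)=\e(a^2\mid a>0)/\e(a\mid a>0)$. Hence
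$\operatorname{Var}(a\mid a>0)=0$.
\end{proof}

The necessity in (iii) uses nothing about the time that appears in \textbf{S2}.
So if $a$ is not constant on $\{a>0\}$, then \textbf{S2} cannot be rescued by
choosing another random time in place of $\nu$.

Let us compare with the argument in \cite{CUB15}, whose first step is the second
equality of \eqref{key}. That argument conditions on $\{\theta_UX\in B\}$,
expresses $U$ through the inverse of $A$ and the ratio $A_U/a$, shows by a
second computation that this ratio is conditionally uniform and independent of
$X$, and then transfers the result from $U$ to $\nu$. Writing down the
conditional density of $\nu$ replaces all of these steps. It also locates the
error. Given $\theta_UX\in B$, the process $X$ has its law under $\q$, not its
law given $a>0$. Read in this way, the argument of \cite{CUB15} leads to (i)
rather than to \textbf{S2} and \textbf{S3}.

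\section{The Vervaat transformation as a weak limit}
\label{vervaat}

Let $X$ be a CEI process with $X_1=0$ which attains its minimum continuously at
a unique time $\rho\in(0,1)$. Corollary 1 of \cite{CUB15} deduces from
\textbf{S2} that the law of $X$ given $\underline X>-\varepsilon$ converges to
that of $\theta_\rho X$. However, the weight $a/p$ can survive in the limit. We
shall use the classical formula
\begin{equation}
\label{minLaw}
\p(\underline b\leq-x)=e^{-2x^2},\qquad x\geq0 .
\end{equation}

\begin{proposition}
\label{mixture}
Let $X=Sb$, where $S$ is uniform on $\{1,2\}$ and independent of the Brownian
bridge $b$. As $\varepsilon\downarrow0$, the law of $X$ given
$\underline X>-\varepsilon$ has a weak limit which is not the law of
$\theta_\rho X$.
\end{proposition}

\begin{proof}
By \eqref{minLaw},
\[
\p(S=1\mid\underline X>-\varepsilon)
=\frac{1-e^{-2\varepsilon^2}}{(1-e^{-2\varepsilon^2})+(1-e^{-\varepsilon^2/2})}
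\longrightarrow\frac45 .
\]
Let $\mu_s$ be the law of $s\mathbf e$. By Theorem \ref{DIMV}, the limit is
$\frac45\mu_1+\frac15\mu_2$, while $\theta_\rho X$ has law
$\frac12\mu_1+\frac12\mu_2$. Finally $\mu_1\neq\mu_2$, because the positive and
finite variable $\max\mathbf e$ cannot have the same law as its double.
\end{proof}

That corollary is invoked in \cite[Theorem 3]{AUB19} for exchangeable increment
processes with deterministic canonical parameters. Our example lies outside
this class, and we do not decide the question there.

The limiting argument of \cite{CUB15} does work for conditionings that make $a$
constant. The following one is suggested by the shifts at quantiles in
\cite{Cha00}.

\begin{corollary}
Let $X$ be a continuous CEI process with $X_1=0$. Suppose that, almost surely,
all its level sets are Lebesgue-null and its minimum is attained at a unique
$\rho\in(0,1)$. As $\delta\downarrow0$, the law of $X$ given
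$\int_0^1\one_{\{X_s<0\}}\,ds\leq\delta$ converges weakly, for the uniform
topology, to the law of $\theta_\rho X$.
\end{corollary}

\begin{proof}
For $\delta\in(0,1)$, let $B$ be the set of paths which spend at most time
$\delta$ below zero, and let $\nu_\delta$ be the corresponding random time. The
distribution function $G(x)=\int_0^1\one_{\{X_s<x\}}\,ds$ is continuous, and
$\theta_tX\in B$ if and only if $G(X_t)\leq\delta$. Hence $a=\delta$, so that
$\q=\p$ and $\theta_{\nu_\delta}X$ has the conditioned law by Theorem
\ref{mainTheorem}. Now $G(X_{\nu_\delta})\leq\delta$ a.s., and $G(x)>0$ for
$x>\underline X$. Along any sequence $\delta\downarrow0$ we therefore have,
almost surely, $X_{\nu_\delta}\to\underline X$ and thus $\nu_\delta\to\rho$. By
uniform continuity, $\theta_{\nu_\delta}X\to\theta_\rho X$ uniformly.
\end{proof}

\section{The Brownian bridge and its minimum}
\label{bridge}

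Propositions \ref{sawtooth} and \ref{mixture} both use a random scale factor.
We finish by showing that \textbf{S2} and \textbf{S3} fail without one, in the
case which motivated them. In this section $X$ is the Brownian bridge from $0$
to $0$, and $R_t=X_t-\underline X=-\underline X\circ\theta_t$. Thus $a$ is the
time that $R$ spends in $-I$.

\begin{proposition}
For the Brownian bridge, \textup{\textbf{S2}} and \textup{\textbf{S3}} fail for
every interval $I$ such that $0<\p(\underline X\in I)<1$.
\end{proposition}

\begin{proof}
By \eqref{minLaw} and the hypothesis, there are levels $h,k>0$ and $\gamma>0$
such that $(h-2\gamma,h+2\gamma)$ is contained in $-I$ and
$(k-2\gamma,k+2\gamma)$ is disjoint from $-I$. Choose continuous functions
$f_1,f_2\geq0$, vanishing at $0$ and $1$, as follows: $f_1$ equals $h$ on an
interval of length $2/3$, while $f_2$ equals $h$ on an interval of length $1/4$
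and $k$ on an interval of length $1/2$.

The support of the Brownian bridge consists of all continuous functions
vanishing at $0$ and $1$, so each event $E_i=\{\|X-f_i\|_\infty<\gamma\}$ has
positive probability. On $E_i$ we have $\|R-f_i\|_\infty<2\gamma$. Hence
$a\geq2/3$ on $E_1$ and $1/4\leq a\leq1/2$ on $E_2$, and part (iii) of Theorem
\ref{mainTheorem} applies.
\end{proof}

Theorem 3 of \cite{CUB15}, which conditions on the exact value of the minimum by
sampling a time from a local time measure, is also derived from \textbf{S2}. For
the bridge ending at $0$, the weighted version takes one line. Let $L^y$ be the
local time of $X$ at level $\underline X+y$. The CEI property and the occupation
times formula give, for measurable $F,g\geq0$,
\[
\e\big(F(X)g(-\underline X)\big)
=\e\int_0^1F(\theta_tX)\,g(R_t)\,dt
=\int_0^\infty g(y)\,\e\Big(\int_0^1F(\theta_tX)\,dL^y_t\Big)\,dy .
\]
So, for almost every $y>0$, the law of $X$ given $\underline X=-y$ is obtained
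by first biasing $\p$ by $L^y_1$ and then shifting at a time drawn from
$dL^y_t/L^y_1$.

\end{document}
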